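# Geometry of the Uniform Spanning Forest: A Wiener Test for Every Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(x,y)$ be the least number of edges outside the uniform spanning forest of $\mathbb Z^d$ on a path from $x$ to $y$. Benjamini, Kesten, Peres and Schramm (2004) proved that $\max N(x,y)=\lfloor (d-1)/4\rfloor$ a.s. We replace $y$ by an arbitrary nonempty set $A$ and show that, for $d\ge5$,
$$\max_x N(x,A)=\min\Bigl\{k\ge 0:\ \sum_n 2^{n(4k+4-d)}\operatorname{Cap}\bigl(A\cap[-2^n,2^n]^d\bigr)=\infty\Bigr\}\quad\text{a.s.},$$
where Cap is the Riesz capacity of order $d-4$. We also determine, up to constants depending only on $d$, the probability that two arbitrary sets can be joined using at most $k$ edges outside the forest. A special case answers their question about the probability that a tree meets a ball.

## 1. Introduction

Pick a spanning tree of the box $[-n,n]^d$, all choices being equally likely. Pemantle (1991) proved that these random trees converge in law as $n\to\infty$. The limit $F$ is the **uniform spanning forest** (USF) of $\mathbb Z^d$. It is disconnected exactly when $d\ge5$, which we assume throughout. Write $T(x)$ for the component of $x$, and $N(x,y)$ for the least number of edges not in $F$ on a lattice path from $x$ to $y$. Benjamini, Kesten, Peres and Schramm (2004), cited below as BKPS, proved that
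$$\max_{x,y}N(x,y)=m:=\Bigl\lfloor\frac{d-1}4\Bigr\rfloor\quad\text{a.s.}\tag{1.1}$$

We extend this from points to arbitrary deterministic sets. Put $N(A,B):=\min\{N(a,b):a\in A,\ b\in B\}$. Let $|x|$ be the supremum norm, $\langle xy\rangle:=1+|x-y|$ and $\Lambda(x,r):=\{y:|y-x|\le r\}$. Call a finitely supported measure $\mu$ **admissible** if
$$\sum_y\langle xy\rangle^{4-d}\mu(y)\le1\quad\text{for all }x.$$
The **capacity** $\operatorname{Cap}(A)$ is the supremum of the masses of admissible measures supported in $A$. Define
$$W_k(x,A):=\sum_{n\ge0}2^{n(4k+4-d)}\operatorname{Cap}\bigl(A\cap\Lambda(x,2^n)\bigr),\qquad \kappa(A):=\min\{k\ge0:W_k(x,A)=\infty\}.$$
Convergence of the series does not depend on $x$, and we omit $x$ when only convergence matters.

**Theorem 1.1.** *For every nonempty $A\subset\mathbb Z^d$,*
$$\max_xN(x,A)=\kappa(A)\quad\text{a.s.}$$
*Moreover, if $A$ is infinite, then a.s. $\liminf_{a\in A,\,|a|\to\infty}N(x,a)=\kappa(A)$ for every $x$.*

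When $A$ is a single point, $W_k(A)=\infty$ iff $4k+4\ge d$. Then $\kappa(A)=m$, which is the case (1.1). At the other extreme, every tree meets $A$ iff $W_0(A)=\infty$.

Theorem 1.1 rests on a quantitative statement about two sets. Let
$$I_k(A,B):=\sup\sum_{a,b}\mu(a)\nu(b)\langle ab\rangle^{4k+4-d},$$
where $\mu$ and $\nu$ range over admissible measures on $A$ and $B$, respectively.

**Theorem 1.2.** *For $0\le k<m$, all $A,B\subset\mathbb Z^d$ and all $x\in\mathbb Z^d$,*
$$\mathbf P[N(A,B)\le k]\asymp1\wedge I_k(A,B),\tag{1.2}$$
$$\mathbf P[N(x,A)\le k]\asymp1\wedge W_k(x,A),\tag{1.3}$$
*with constants that depend only on $d$.*

The sets need not be finite, regular or well separated. In particular,
$$\mathbf P[T(0)\cap\Lambda(x,r)\ne\emptyset]\asymp(r/|x|)^{d-4}\qquad(1\le r\le|x|).\tag{1.4}$$
This was posed as a problem in Section 6 of BKPS, where it is reported to be known up to logarithmic factors.

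There is also an almost sure statement for two sets.

**Theorem 1.3.** *If $A$ and $B$ are infinite, then a.s.*
$$\lim_{r\to\infty}N\bigl(A\setminus\Lambda(0,r),\,B\setminus\Lambda(0,r)\bigr)=\min\{k\ge0:I_k(A,B)=\infty\}.$$

Hutchcroft and Peres (2019) sharpened (1.1) by finding which finite patterns of adjacent trees can be attached to every tuple of distinct trees. Their theorem does not treat prescribed sets of vertices, and neither their result nor ours contains the other. The closest results on sets that we know concern boxes. Hutchcroft (2020) proved that the past of a vertex reaches distance $r$ with probability of order $r^{-2}$. Li, Liu and Peres (2026) proved that the expected number of trees meeting a box of radius $r$ is $O(r^{d-4})$. Both results are closely related to (1.4). However, covering a set by boxes does not give the right criterion, even for $k=0$ (Example 6.3).

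The case $k=0$ of (1.3) has counterparts in other models. Zhu (2016) proved a Wiener test for critical branching random walk. Asselah, Schapira and Sousi (2026) showed that the capacity in that test is comparable to Cap. See Asselah, Okada, Schapira and Sousi (2025) for sums of random walk ranges, and Schapira (2026) for high-dimensional critical percolation.

The lower bounds in Theorem 1.2 come from the moment estimates and the domination theorem of BKPS. The main work is in the upper bounds, for which we study the expected occupation time $w_A$ of the walks in Wilson's algorithm started from $A$. This function is subharmonic outside $A$.

Suppose that we first run the algorithm from a sparse random set, an operation we call sprinkling. A second moment estimate shows that the resulting paths stop each later walk with probability bounded below. This bounds $w_A$ by the cost of the sprinkled set, plus a fixed fraction of the corresponding quantity for smaller pieces of $A$. We choose pieces whose capacities, measured on a dyadic tree, are almost additive. The second term can then be absorbed.

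Section 2 proves the lower bounds. The function $w_A$ is introduced in Section 3 and compared with capacity in Section 4. The three theorems are proved in Section 5, and Section 6 gives examples.

## 2. Capacity and compositions

**Notation.** The relation $f\preccurlyeq g$ means $f\le Cg$ with $C=C(d)$, and $f\asymp g$ means $f\preccurlyeq g\preccurlyeq f$. Measures are nonnegative and finitely supported, $|\mu|$ is total mass, and $(f,g):=\sum_xf(x)g(x)$. We write $x\leftrightarrow y$ if $T(x)=T(y)$.

Let $G(x,y)\asymp\langle xy\rangle^{2-d}$ be the Green function of simple random walk. Define the matrix powers $K:=G^2$ and $K_k:=K^{k+1}$. These increase with $k$. Summation over dyadic shells gives, for $0\le k<m$ and $R\ge1$,
$$K_k(x,y)\asymp\langle xy\rangle^{4k+4-d},\qquad R^{-d}\sum_{u\in\Lambda(x,R)}K_k(u,y)\preccurlyeq\max\{R,\langle xy\rangle\}^{4k+4-d}.\tag{2.1}$$
Let $H_n(x):=\{y:2^n\le\langle xy\rangle<2^{n+1}\}$. By the triangle inequality,
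$$K(a,y)\preccurlyeq K(x,y)\quad\text{if }a\in H_n(x),\ y\in H_j(x),\ |j-n|\ge2.\tag{2.2}$$
Capacity is monotone and subadditive, and $1\le\operatorname{Cap}(A)\le|A|$ for nonempty $A$. Hence, for $k<m$,
$$W_k(x,A)\asymp\sum_n2^{n(4k+4-d)}\operatorname{Cap}(A\cap H_n(x)).\tag{2.3}$$
In particular $I_k(\{x\},A)\preccurlyeq W_k(x,A)$.

The following facts are standard.

**Lemma 2.1.**

(i) *If $K\mu\le M$ on the support of $\mu$, then $K\mu\preccurlyeq M$ everywhere.*

(ii) *If $K\sigma\ge1$ on $A$, then $\operatorname{Cap}(A)\preccurlyeq|\sigma|$.*

(iii) *Every finite nonempty $A$ carries a measure $\nu_A$ such that $K\nu_A\ge1$ on $A$, with equality on the support of $\nu_A$. We have $|\nu_A|\asymp\operatorname{Cap}(A)$, and $1/|\nu_A|$ is the minimum of $(\mu,K\mu)$ over probability measures on $A$.*

(iv) *If the restriction of $\mu$ to each shell $H_n(x)$ is admissible, then $K\mu\preccurlyeq1+K\mu(x)$ everywhere.*

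*Proof.* (i) If $x'$ is a point of the support nearest to $x$, then $\langle x'y\rangle\le2\langle xy\rangle$ for all $y$ in the support.

(ii) For admissible $\mu$ on $A$, we have $|\mu|\le(\mu,K\sigma)=(K\mu,\sigma)\preccurlyeq|\sigma|$.

(iii) Take a minimizing probability measure. By a first variation, its potential is at least the minimal energy on $A$, with equality on its support. Divide the measure by this energy and apply (i) and (ii).

(iv) At a point of $H_n(x)$, the shells with $|j-n|\le1$ contribute a bounded amount. Use (2.2) for the others. ∎

Set $\nu_\emptyset:=0$. Multiples of counting measure on a box show that $\operatorname{Cap}(\Lambda(x,r))\asymp r^{d-4}$ for $r\geq1$.

Let $\Gamma(A)$ be the union of the trees that meet $A$. Define
$$\pi_0(A,B):=\mathbf P[\Gamma(A)\cap B\ne\emptyset],\qquad\pi_k(A,B):=\mathbf E\,\pi_{k-1}(\Gamma(A),B).$$
Thus $\pi_k(A,B)$ is the probability that the composition of $k+1$ independent copies of $\leftrightarrow$ relates a point of $A$ to a point of $B$. We need three results of BKPS.

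**Theorem 2.2** (BKPS).

(a) *We have $\mathbf P[x\leftrightarrow y]\asymp K(x,y)$, and*
$$\mathbf P[a\leftrightarrow u,\,a'\leftrightarrow u']\preccurlyeq K(a,u)\Bigl(K(a',u')+\bigl[K(a',a)+K(a',u)\bigr]\bigl[K(u',a)+K(u',u)+K(u',a')\bigr]\Bigr).$$

(b) $\pi_k(A,B)\le\mathbf P[N(A,B)\le k]$.

(c) *For fixed $x$ and $A$, the event $|T(x)\cap A|=\infty$ has probability $0$ or $1$.*

Part (a) is their Theorem 4.2, with the spread expanded as in their Remark 2.7. Part (c) is contained in their Theorem 4.5.

Part (b) is their Theorem 4.1, which is stated for a single starting vertex. Its proof is an induction in a wired box. Given the union of the trees reached so far, the remaining tree is uniform on the complementary graph, so it dominates the restriction of an independent sample. The starting set enters only in the base case, where the two sets being compared have the same law. The proof therefore gives (b) for finite $A$, and monotone limits give it for all $A$.

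Summing (a) over $u'$ and then over $a'$, we obtain the following. If $\mu$ is admissible, $\psi\ge0$ and $a\in\operatorname{supp}\mu$, then
$$\sum_{a',u'}\mu(a')\psi(u')\,\mathbf P[a\leftrightarrow u,\,a'\leftrightarrow u']\preccurlyeq K(a,u)\Bigl((\mu,K\psi)+K\psi(u)+\max_{\operatorname{supp}\mu}K\psi\Bigr).\tag{2.4}$$

The next proof carries an admissible measure through one forest at a time. Ráth and Sapozhnikov (2012) used a related iteration of capacities for random interlacements.

**Proposition 2.3.** *For $0\le k<m$, we have $\pi_k(A,B)\succcurlyeq1\wedge I_k(A,B)$.*

*Proof.* Let $\mu,\nu$ be admissible on $A,B$, and put $I:=(\mu,K_k\nu)$. We show that $\pi_k(A,B)\succcurlyeq1\wedge I$ by induction on $k$.

For $k=0$, let $Y:=\sum_b\mu(T(b))\nu(b)$. Then $\mathbf EY\asymp I$, and $\mathbf EY^2\preccurlyeq I(I+1)$ by (2.4). The Cauchy–Schwarz inequality gives the claim.

Now let $k\ge1$. We may assume that
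$$I\le1,\qquad K_k\mu\preccurlyeq1\text{ on }\operatorname{supp}\nu,\qquad K_k\nu\preccurlyeq1\text{ on }\operatorname{supp}\mu.\tag{2.5}$$
Indeed, if $K_k\mu(b)>1$ for some $b\in\operatorname{supp}\nu$, replace the two measures by $\mu/K_k\mu(b)$ and $\delta_b$. These satisfy (2.5) with $I=1$. The same applies with $\mu$ and $\nu$ exchanged. In the remaining case, scale $\mu$ down if $I>1$.

Take $a\in\operatorname{supp}\mu$ and $b\in\operatorname{supp}\nu$, and put $R:=\langle ab\rangle$. By (2.1) and (2.5), the average of $K_k\mu+K_k\nu$ over $\Lambda(a,R)\subset\Lambda(b,2R)$ is bounded. So this function is at most a constant on at least half of $\Lambda(a,R)$. Let $V$ be the union of these halves over all pairs $a,b$. For each pair,
$$\sum_{u\in V}K(a,u)K_{k-1}(u,b)\succcurlyeq R^dR^{4-d}R^{4k-d}\asymp K_k(a,b).$$
Thus $\psi:=\mathbf 1_VK_{k-1}\nu$ satisfies $K\psi\le K_k\nu$ and $(\mu,K\psi)\asymp I$.

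Define a random measure on $\Gamma(A)$ by $\mu'(u):=\mathbf 1_V(u)\mu(T(u))$. Then
$$\mathbf E(\mu',\psi)\asymp I,\qquad\mathbf E\bigl[(\mu',\psi)^2\bigr]\preccurlyeq I,\qquad\mathbf E\sum_u\mu'(u)\psi(u)K\mu'(u)\preccurlyeq I.$$
The second estimate follows from (2.4) and (2.5). For the third, apply (2.4) with $K(u,\cdot)$ in place of $\psi$. Here $K_1$ is bounded, and $K_1\mu\le K_k\mu\preccurlyeq1$ on $V$.

Let $\mu''$ be the restriction of $\mu'$ to $\{K\mu'\le M\}$, and put $Y:=(\mu'',\psi)=(\mu'',K_{k-1}\nu)$. If $M=M(d)$ is large, the three estimates give $\mathbf EY\succcurlyeq I$ and $\mathbf EY^2\preccurlyeq I$. By Lemma 2.1(i), a fixed multiple of $\mu''$ is admissible. The induction hypothesis yields, for a small constant $\epsilon>0$,
$$\pi_k(A,B)\succcurlyeq\mathbf E[1\wedge Y]\ge\epsilon\,\mathbf EY-\epsilon^2\,\mathbf EY^2\succcurlyeq I.\qquad∎$$

**Corollary 2.4.** *For $0\le k<m$, we have $\pi_k(A,\{x\})\succcurlyeq1\wedge W_k(x,A)$.*

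*Proof.* Let $\mu$ be the sum, over $n\le n_1$, of admissible measures of maximal mass on $A\cap H_n(x)$. Put $s:=K_k\mu(x)$. By Lemma 2.1(iv), a fixed multiple of $\mu/(1+s)$ is admissible, so $I_k(A,\{x\})\succcurlyeq s/(1+s)$. Let $n_1\to\infty$ and use (2.3). ∎

## 3. The occupation function of Wilson's method

Let $A$ be finite and let $Z\subset\mathbb Z^d$ be arbitrary. Take the vertices of $A$ in some order. From each, run a simple random walk until it hits $Z$ or a previously added vertex, and add its loop-erasure. A walk may stop at time zero, or never. Let $F_A^Z$ be the set of added vertices outside $Z$. The **occupation function** is
$$w_A^Z(v):=\mathbf E[\text{number of steps that these walks take from }v].$$
We omit $Z$ when it is empty. In that case, continuing through all vertices produces the USF; see Wilson (1996) and Theorem 5.1 of Benjamini, Lyons, Peres and Schramm (2001), cited below as BLPS. In particular, a further walk from $x$ hits $F_A$ exactly when $T(x)$ meets $A$.

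**Lemma 3.1.**

(i) *The function $w_A^Z$ does not depend on the ordering. It is increasing and subadditive in $A$, and decreasing in $Z$.*

(ii) *It vanishes on $Z$, is subharmonic outside $A$, and satisfies*
$$\mathbf P[v\in F_A^Z]\le w_A^Z(v)\le\min\{G\mathbf 1_A(v),\,G(0,0)\}.$$

*Proof.* (i) Suppose first that $Z^c$ is finite. Give each vertex a stack of independent arrows to uniformly chosen neighbors, and let each step read the next arrow in the stack. Wilson (1996) proved the following about a run through all vertices: the set of arrows read, and its division into erased cycles and forest arrows, do not depend on the ordering.

If one of these arrows points to $v\notin Z$, define its *successor* as follows. For an arrow in an erased cycle, it is the arrow at $v$ in the same cycle. For a forest arrow, it is the forest arrow at $v$. Call a set of these arrows *closed* if, with each member, it contains its successor (if any) and all arrows above it in its stack.

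Let $\mathcal R_A$ be the set of arrows read by the walks from $A$. It is closed and contains the forest arrows at $A\setminus Z$. We claim that it lies in every other set $\mathcal C$ with these two properties.

If not, let $e$ be the first arrow read outside $\mathcal C$, and let $v$ be its vertex. When $e$ is read, all arrows above it have been erased. If the current loop-erased path has no edges, then $v\in A$, and $\mathcal C$ contains the forest arrow at $v$. Otherwise $\mathcal C$ contains the last arrow of that path, and hence its successor. In both cases $\mathcal C$ contains an arrow at $v$ that has not been erased. This arrow is $e$ or lies below $e$, so $e\in\mathcal C$, a contradiction.

Unions of closed sets are closed, so the claim gives $\mathcal R_A=\bigcup_{a\in A}\mathcal R_{\{a\}}$. Therefore
$$w_A^Z(v)=\mathbf E\max_{a\in A}n_a^Z(v),$$
where $n_a^Z(v)$ counts the steps from $v$ of a single walk that starts at $a$ and reads the untouched stacks until it hits $Z$. All assertions in (i) follow.

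For general $Z$, apply this to $Z\cup\Lambda(0,R)^c$, using the same independent walks for every $R$. By transience and induction on the number of walks, the added sets and the step counts converge pointwise as $R\to\infty$. The counts are dominated by those of the unstopped walks, so their expectations converge.

(ii) If $v\notin A$, every step from $v$ is preceded by a step into $v$. The expected number of steps into $v$ is the average of $w_A^Z$ over the neighbors of $v$, which proves subharmonicity. Starting with $v$ shows that $w_A^Z(v)\le w_{A\cup\{v\}}(v)=G(v,v)$. The remaining assertions are immediate. ∎

**Lemma 3.2** (Sprinkling). *There is a constant $p=p(d)>0$ with the following property. For every finite $U$ there is a random set $Z$ such that:*

(a) *$w_A\le G\nu_U+\mathbf E\,w_A^Z$ for every finite $A$;*

(b) *an independent simple random walk from $x$ hits $Z$ with probability at least $4p$ if $x\in U$, and with probability $\preccurlyeq K\nu_U(x)$ for every $x$.*

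*Proof.* Note that $\nu_U(y)\le1/K(y,y)\le1$. Let $S$ contain each $y$ independently with probability $\nu_U(y)$, and put $Z:=F_S$. Given $S$, running the walks from $S$ first shows that
$$w_A\le w_{S\cup A}=w_S+\mathbf E[w_A^Z\mid S].$$
Since $w_S\le G\mathbf 1_S$, this gives (a).

The probability in (b) is $\mathbf P[Y>0]$, where $Y:=|T(x)\cap S|$. We have $\mathbf EY\asymp K\nu_U(x)$. Theorem 2.2(a) with $a=a'=x$ gives
$$\mathbf EY^2\preccurlyeq K\nu_U(x)+\sum_{y,z}\nu_U(y)\nu_U(z)K(x,y)\bigl[K(z,x)+K(z,y)\bigr]\preccurlyeq K\nu_U(x).$$
Thus $\mathbf P[Y>0]\asymp K\nu_U(x)$, and (b) follows. ∎

The first application is a version of the $r^{-2}$ bound of Hutchcroft (2020), with a different proof.

**Lemma 3.3.** *If $v$ is at distance at least $r\ge1$ from $A$, then $w_A(v)\preccurlyeq r^{-2}$.*

*Proof.* Let $q(r)\le G(0,0)$ be the supremum of $w_A(v)$ over all such pairs $A,v$. For an integer $\rho\ge1$, apply Lemma 3.2 to $U:=\{x:|x-v|=\rho\}$. Since $|\nu_U|\preccurlyeq\rho^{d-4}$, we have $G\nu_U(v)\preccurlyeq\rho^{-2}$. For a large integer $L_0=L_0(d)$, a walk started at distance $L_0\rho$ from $v$ hits $Z$ with probability at most $p$.

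A walk from $v$ must visit $U$. It therefore hits $Z$ before reaching distance $L_0\rho$ with probability at least $3p$. Suppose that $v$ is at distance at least $r+L_0\rho$ from $A$. Optional stopping for the subharmonic function $w_A^Z\le w_A$, which vanishes on $Z$, gives $\mathbf Ew_A^Z(v)\le(1-3p)q(r)$. Hence
$$q(r+L_0\rho)\le C\rho^{-2}+(1-3p)q(r).$$
Fix $j$ with $(1-3p)^j\le1/8$. For $r\ge jL_0$, iterate this $j$ times with $\rho=\lfloor r/(jL_0)\rfloor$ to obtain $q(2r)\le C'r^{-2}+q(r)/8$. It follows that $4^nq(2^n)$ is bounded. Since $q$ is nonincreasing, the lemma follows. ∎

## 4. Bounding the occupation function by capacity

For a finite set $D$ and $z\in D$, let $e_D(z)$ be the probability that a walk from $z$ never returns to $D$. Put $e_D=0$ outside $D$. Recall that $Ge_D(x)$ is the probability of hitting $D$ from $x$, and that $|e_{\Lambda(o,r)}|\asymp r^{d-2}$; see Lawler and Limic (2010), Section 6.5.

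Let $h_D(v,z)$ be the probability that a walk from $v$ hits $D$ and does so first at $z$. If $\phi\ge0$ is subharmonic outside $D$ and tends to zero at infinity, then
$$\phi(v)\le\sum_zh_D(v,z)\phi(z).\tag{4.1}$$
For finite $D'\supset D$, time reversal and a decomposition at the last visit to $D'$ give $\sum_ve_{D'}(v)h_D(v,z)=e_D(z)$. Thus
$$(\phi,e_{D'})\le(\phi,e_D).\tag{4.2}$$

A **dyadic cube** is a set $Q=o+\{0,\dots,\ell-1\}^d$, where $\ell=\ell(Q)\in\{1,2,4,\dots\}$ and $o\in\ell\mathbb Z^d$. Put
$$D(Q):=\Lambda(o,2\ell),\qquad\Sigma(Q):=\{x:|x-o|=L\ell\}.$$
The integer $L=L(d)\ge3$ is chosen so that a walk from any point of $\Sigma(Q)$ hits $D(Q)$ with probability at most $p$.

**Proposition 4.1.** *If $A$ is contained in a dyadic cube $Q_0$, then $(w_A,e_{D(Q_0)})\preccurlyeq\operatorname{Cap}(A)$.*

*Proof.* Assume $A\neq\emptyset$. All cubes below are dyadic subcubes of $Q_0$ that meet $A$.

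*Step 1: a dyadic equilibrium measure.* Let $\widetilde K(a,b):=\sum_{Q\ni a,b}\ell(Q)^{4-d}$. Minimizing energy as in Lemma 2.1(iii) gives a measure $\nu$ on $A$ with $\widetilde K\nu\ge1$ on $A$ and $(\nu,\widetilde K\nu)=|\nu|$.

We use the usual comparison of dyadic and Euclidean energies, as in Pemantle and Peres (1995). Any $a,b\in A$ lie in equal or touching cubes of a common side $\ell\asymp\langle ab\rangle$. Since $2\nu(Q)\nu(Q')\le\nu(Q)^2+\nu(Q')^2$,
$$(\nu,K\nu)\preccurlyeq\sum_Q\ell(Q)^{4-d}\nu(Q)^2=|\nu|.$$
Lemma 2.1(iii) now implies $|\nu|\preccurlyeq\operatorname{Cap}(A)$.

Define
$$\theta(Q):=\nu(Q)\ell(Q)^{4-d},\qquad t(Q):=\min_{a\in A\cap Q}\ \sum_{Q':\,a\in Q'\subset Q}\theta(Q'),\qquad\Phi(Q):=(w_{A\cap Q},e_{D(Q)}),$$
and let
$$M:=\max_{Q:\,\nu(Q)>0}\frac{t(Q)\Phi(Q)}{\nu(Q)}.$$
Because $t(Q_0)\ge1$, it suffices to prove $M\preccurlyeq1$. Assume $M>0$ and fix a cube $Q$ attaining the maximum. Write $o,\ell,D$ for its corner, side and box, and put $t:=t(Q)>0$. Let $\eta=\eta(d)>0$ be a small constant, chosen below. Implicit constants will not depend on $\eta$.

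Lemma 3.3 gives $\Phi(Q)\preccurlyeq\ell^{-2}\ell^{d-2}$. If $\nu(Q)\ge\eta t\ell^{d-4}$, then $M\preccurlyeq1/\eta$ and we are done. So assume that
$$\nu(Q)<\eta\,t\,\ell^{d-4}.\tag{4.3}$$

*Step 2: the pieces.* Let $Q_1,Q_2,\dots$ be the maximal subcubes of $Q$ satisfying
$$\sum_{Q':\,Q_i\subset Q'\subset Q}\theta(Q')\ge pt.\tag{4.4}$$
They are disjoint and cover $A\cap Q$. By maximality, the cubes strictly containing $Q_i$ contribute less than $pt$ to this sum. Hence $t(Q_i)\ge(1-p)t$, and
$$\sum_i\Phi(Q_i)\le\frac{M\nu(Q)}{(1-p)t}.\tag{4.5}$$

The sum in (4.4) is $\preccurlyeq\nu(Q)\ell(Q_i)^{4-d}$. By (4.3), this forces $\ell(Q_i)\le\ell/(2L)$ if $\eta$ is small. Thus $D_i:=D(Q_i)\subset D$, and
$$U:=\bigcup_i\Sigma(Q_i)\subset\Lambda(o,3\ell/2).$$
If $x\in\Sigma(Q_i)$ and $y\in Q'\supset Q_i$, then $\langle xy\rangle\le(L+1)\ell(Q')$. Summing a geometric series for each $y$, we see that the sum in (4.4) is $\preccurlyeq K(\mathbf 1_Q\nu)(x)$. Lemma 2.1(ii) and (iii) therefore give
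$$|\nu_U|\preccurlyeq\nu(Q)/t<\eta\,\ell^{d-4}.\tag{4.6}$$

*Step 3: sprinkling.* Let $Z$ be the random set given by Lemma 3.2 for $U$. By (4.6), a walk started outside $D$ hits $Z$ with probability $\preccurlyeq\eta$. Take $\eta$ small enough that this probability is at most $p$. Then a walk from any point of $\Sigma(Q_i)$ hits $Z\cap D$ and never hits $D_i$ with probability at least $4p-p-p=2p$.

A walk from $z\in D_i$ reaches $\Sigma(Q_i)$ before returning to $D_i$ with probability at least $e_{D_i}(z)$. By the strong Markov property,
$$\mathbf E\,e_{D_i\cup(Z\cap D)}(z)\le(1-2p)\,e_{D_i}(z)\qquad(z\in D_i).$$
Apply (4.2) to $w^Z_{A\cap Q_i}$ and the sets $D_i\cup(Z\cap D)\subset D$. This function vanishes on $Z$ and is at most $w_{A\cap Q_i}$. Hence
$$\mathbf E\,(w^Z_{A\cap Q_i},e_D)\le\sum_{z\in D_i}w_{A\cap Q_i}(z)\,\mathbf E\,e_{D_i\cup(Z\cap D)}(z)\le(1-2p)\Phi(Q_i).$$
Since $Ge_D\le1$, Lemma 3.2(a) and subadditivity give
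$$\Phi(Q)\le|\nu_U|+(1-2p)\sum_i\Phi(Q_i).$$
Multiply by $t/\nu(Q)$ and use (4.5) and (4.6) to obtain
$$M\le C+\frac{1-2p}{1-p}\,M.$$
As $M$ is finite, it follows that $M\preccurlyeq1$. ∎

**Theorem 4.2.** *There is a constant $c_0=c_0(d)\in(0,1)$ such that, for every finite $A$,*
$$w_A(v)\preccurlyeq G\nu_A(v)\quad\text{for all }v\notin U_A:=\{K\nu_A>c_0\}.$$

*Proof.* We first show that, for every $v$,
$$w_{A\cap H_n(v)}(v)\preccurlyeq2^{n(2-d)}\operatorname{Cap}(A\cap H_n(v)).\tag{4.7}$$
For bounded $n$ this follows from Lemma 3.1(ii). For larger $n$, cover $H_n(v)$ by boundedly many dyadic cubes $Q$ that meet it and satisfy $L\ell(Q)\le2^{n-2}$.

By reversibility, $h_{D(Q)}(v,z)$ is the expected number of visits to $v$ by a walk from $z$ before it returns to $D(Q)$. To visit $v$, that walk must first reach $\Sigma(Q)$, which has probability at most $e_{D(Q)}(z)/(1-p)$. From there the expected number of visits is $\preccurlyeq2^{n(2-d)}$. So $h_{D(Q)}(v,z)\preccurlyeq2^{n(2-d)}e_{D(Q)}(z)$. Now (4.1), Proposition 4.1 and subadditivity prove (4.7).

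Let $K\nu_A(v)\le c_0$. By (2.2), if $c_0$ is small, the shells $H_j(v)$ with $|j-n|\ge2$ contribute at most $1/2$ to $K\nu_A$ on $H_n(v)$. Lemma 2.1(ii) then gives
$$\operatorname{Cap}(A\cap H_n(v))\preccurlyeq\sum_{|j-n|\le1}\nu_A(H_j(v)).$$
Insert this into (4.7) and sum over $n$. ∎

**Corollary 4.3.** *For finite $A$ and arbitrary $Z$, an independent walk from $x$ hits $U_A\cup F_A^Z$ with probability $\preccurlyeq K\nu_A(x)$.*

*Proof.* The function $K\nu_A=G(G\nu_A)$ is superharmonic, so the walk hits $U_A$ with probability at most $K\nu_A(x)/c_0$. Its expected number of visits to $F_A^Z\setminus U_A$ is at most
$$\sum_{v\notin U_A}G(x,v)w_A(v)\preccurlyeq K\nu_A(x).\qquad∎$$

## 5. Proofs of main results

*Proof of Theorem 1.2.* The lower bounds follow from Proposition 2.3, Corollary 2.4 and Theorem 2.2(b). For the upper bounds, we prove that for finite $A,B$ and $k<m$,
$$\mathbf P[N(A,B)=k]\preccurlyeq J_k:=(\nu_A,K_k\nu_B).\tag{5.1}$$
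This suffices: $J_k$ increases with $k$, we have $J_k\preccurlyeq I_k(A,B)$ and $I_k(\{x\},A)\preccurlyeq W_k(x,A)$, and infinite sets are handled by monotone limits.

Suppose first that $k\ge1$. If $N(A,B)=k$, there are vertices $y_0,x_1,y_1,\dots,y_{k-1},x_k$ such that $x_i$ is a neighbor of $y_{i-1}$ and
$$y_0\in\Gamma(A),\qquad x_i\leftrightarrow y_i\quad(1\le i<k),\qquad x_k\in\Gamma(B).$$
By minimality, the trees $T(x_1),\dots,T(x_k)$ are distinct and do not meet $A$.

Fix such a sequence, and run Wilson's method in $k+1$ rounds. The first round uses $A$ and then $y_0$. For $1\le i<k$, the next rounds use $x_i$ and then $y_i$. The final round uses $B$ and then $x_k$.

On the event just described, the last walk of each round must stop at a vertex added earlier in that same round. Apply Corollary 4.3 conditionally, with $Z$ the set added in previous rounds. The event has probability
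$$\preccurlyeq K\nu_A(y_0)\,\Bigl(\prod_{i=1}^{k-1}K(x_i,y_i)\Bigr)\,K\nu_B(x_k).$$
Summing over all sequences gives (5.1).

Now let $k=0$. We may assume that $J_0$ is smaller than a suitable constant. Since $\langle ab\rangle\le\langle av\rangle\langle vb\rangle$,
$$K\nu_A(v)\,K\nu_B(v)\preccurlyeq J_0\quad\text{for all }v.$$
Let $\overline U$ consist of $U_A$ and its neighbors. On $\overline U$ we have $K\nu_A\succcurlyeq1$, so $K\nu_B\preccurlyeq J_0$ there. By Corollary 4.3, a walk from any point of $\overline U$ hits $U_B$ with probability at most $1/2$. In particular, $\overline U\cap U_B=\emptyset$.

Run Wilson's method from $A$ and, separately and independently, from $B$. Let $\widehat F_A$ and $\widehat F_B$ be the sets of visited vertices. If these sets are disjoint, using the same walks in one joint run produces no tree that meets both $A$ and $B$. Hence
$$\mathbf P[N(A,B)=0]\le\mathbf P[\widehat F_A\cap U_B\ne\emptyset]+\mathbf P[\widehat F_B\cap U_A\ne\emptyset]+\sum_{v\notin U_A\cup U_B}w_A(v)w_B(v).$$
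By Theorem 4.2, the sum is $\preccurlyeq(G\nu_A,G\nu_B)=J_0$.

For $v\in\overline U$, let $g(v)$ be the probability that a walk from $v$ hits $U_B$ before returning to $\overline U$. Put $g=0$ elsewhere, and note that $g$ vanishes on $U_A\supset A$. Decomposing at the last visit to $\overline U$ before $U_B$ is reached, we get
$$\mathbf P[\widehat F_A\cap U_B\ne\emptyset]\le(w_A,g)\preccurlyeq(G\nu_A,g)=(\nu_A,Gg).$$
Here $Gg(a)$ is the expected number of passages from $\overline U$ to $U_B$ made by a walk from $a$. After each passage, another occurs with probability at most $1/2$. So $Gg(a)$ is at most twice the probability of hitting $U_B$ from $a$, which is $\preccurlyeq K\nu_B(a)$. The first term is therefore $\preccurlyeq J_0$, and the second is symmetric. ∎

*Proof of Theorem 1.1.* Suppose that $W_k(A)<\infty$, so that $k<m$. By (1.3), (2.3) and the Borel–Cantelli lemma applied to the shells,
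$$\text{a.s., for every }x,\text{ the set }\{a\in A:N(x,a)\le k\}\text{ is finite.}\tag{5.2}$$
Put $\nu_n:=\nu_{A\cap H_n(0)}$. By (5.1), $\mathbf P[N(x,A)\le k]\preccurlyeq\sum_nK_k\nu_n(x)$. By (2.1) and dominated convergence,
$$R^{-d}\sum_{x\in\Lambda(0,R)}\mathbf P[N(x,A)\le k]\preccurlyeq\sum_n|\nu_n|\max\{R,2^n\}^{4k+4-d}\longrightarrow0.\tag{5.3}$$
Consequently $\max_xN(x,A)>k$ a.s. This proves the lower bounds in both assertions.

It remains to show that $N(x,A)\le\kappa(A)$ a.s. for every $x$. The second assertion then follows too, because deleting finitely many points from an infinite set does not change $\kappa$.

If $\kappa(A)=m$, we use (1.1). Otherwise, by Theorem 2.2(b), it suffices to prove the following by induction on $k<m$:
$$W_k(A)=\infty\quad\Longrightarrow\quad\pi_k(A,\{x\})=1\text{ for all }x.$$

For $k=0$, Corollary 2.4 shows that $T(x)$ meets $A\setminus\Lambda(0,r)$ with probability bounded below, uniformly in $r$. Apply Theorem 2.2(c).

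For $k\ge1$, Corollary 2.4 gives $\mathbf E\,\pi_{k-1}(\Gamma(A),\{x\})\succcurlyeq1$ for all $x$. Average over $x\in\Lambda(0,R)$. By (5.3) and Theorem 2.2(b), the average of $\pi_{k-1}(A',\{x\})$ tends to zero for each set $A'$ with $W_{k-1}(A')<\infty$. So the event
$$\mathcal D:=\{W_{k-1}(\Gamma(A))=\infty\}$$
has positive probability. On the other hand, for every $y$,
$$\mathbf E\,W_{k-1}(y,T(y))\le\sum_n2^{n(4k-d)}\,\mathbf E|T(y)\cap\Lambda(y,2^n)|\preccurlyeq\sum_n2^{n(4k+4-d)}<\infty.$$
Deleting a finite set of edges from $F$ changes $\Gamma(A)$ only within finitely many trees, so a.s. it does not affect $\mathcal D$. Thus $\mathcal D$ agrees a.s. with a tail event of $F$. The tail of $F$ is trivial (BLPS, Theorem 8.3), so $\mathbf P[\mathcal D]=1$. The induction hypothesis, applied to $\Gamma(A)$, completes the proof. ∎

*Proof of Theorem 1.3.* Write $A_r:=A\setminus\Lambda(0,r)$, and similarly $B_r$. For $k\le m$, let $\mathcal E$ be the event that $N(A_r,B_r)\le k$ for all $r$. We show that $\mathbf P[\mathcal E]=1$ if $I_k(A,B)=\infty$, and $\mathbf P[\mathcal E]=0$ otherwise.

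Every infinite set has infinite capacity, since masses $1/2$ at sufficiently distant points form an admissible measure. So $I_m(A,B)=\infty$, and (1.1) settles $k=m$. Assume $k<m$.

Suppose that $W_k(A)=\infty$. Then $\mathbf P[\mathcal E]=1$ by Theorem 1.1, and we must check that $I_k(A,B)=\infty$. If $W_0(A)<\infty$, take $x\in B$. The measures $\mu$ in the proof of Corollary 2.4 then have uniformly bounded potentials, while $K_k\mu(x)\to\infty$.

If instead $W_0(A)=\infty$, let $\nu$ be admissible on $B$. By Theorem 1.1 there is a finite $A'\subset A$ with $\mathbf P[T(b)\cap A'\ne\emptyset]\ge1/2$ for all $b\in\operatorname{supp}\nu$. Corollary 4.3 gives $K\nu_{A'}\succcurlyeq1$ there, so $I_k(A,B)\succcurlyeq|\nu|$. This mass can be arbitrarily large. The case $W_k(B)=\infty$ is symmetric.

Now suppose that $W_k(A)$ and $W_k(B)$ are finite. The quantity $I_k$ is subadditive in each argument, and $I_k(\{x\},A)$ and $I_k(\{x\},B)$ are finite for every $x$. So if $I_k(A,B)=\infty$, then $I_k(A_r,B_r)=\infty$ for all $r$, and (1.2) gives $\mathbf P[\mathcal E]>0$. By (5.2), a.s. each fixed box is avoided, for large $r$, by every path from $A_r$ with at most $k$ edges outside $F$. Hence $\mathcal E$ agrees a.s. with a tail event, and $\mathbf P[\mathcal E]=1$.

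Conversely, if $\mathbf P[\mathcal E]>0$, then (1.2) gives $\epsilon>0$ with $I_k(A_r,B_r)>\epsilon$ for all $r$. Choose $j$ pairs of admissible measures witnessing this, so that different pairs use different shells $H_n(0)$, and add them. By Lemma 2.1(iv),
$$I_k(A,B)\succcurlyeq\frac{j\epsilon}{(1+W_0(0,A))(1+W_0(0,B))}.$$
Since $j$ is arbitrary, $I_k(A,B)=\infty$. ∎

## 6. Further examples and remarks

**Example 6.1** (Sublattices). Let $A=\mathbb Z^s\times\{0\}^{d-s}$ with $0\le s<d$. Counting measure and Lemma 2.1 show that $\operatorname{Cap}(A\cap\Lambda(0,R))$ has order $R^s$ if $s<d-4$, and order $R^s/\log R$ if $s=d-4$. Hence
$$\max_xN(x,A)=\lfloor(d-s-1)/4\rfloor\quad\text{a.s.}$$
The transitions occur in codimensions $4,8,12,\dots$.

**Example 6.2** (Sparse boxes). Let $A$ be the union over $n\ge2$ of boxes of radius $r_n$ centered at $(2^n,0,\dots,0)$, where $1\le r_n\le2^{n-2}$. Then $\kappa(A)$ is the least $k$ such that
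$$\sum_n2^{n(4k+4-d)}r_n^{d-4}=\infty.$$
For $r_n\asymp2^{\beta n}$ with $0\le\beta<1$, this is $\lceil(1-\beta)(d-4)/4\rceil$.

**Example 6.3** (Coverings do not suffice). Let $A$ be the part of $\mathbb Z^{d-4}\times\{0\}^4$ in the shells $H_{j^2}(0)$, $j\ge1$. For every covering of $A$ by boxes, the probabilities that $T(0)$ meets the boxes have infinite sum, by (1.4). But $W_0(0,A)\asymp\sum_jj^{-2}<\infty$. Thus a.s. every tree meets $A$ in a finite set, and $\max_xN(x,A)=1$.

**Proposition 6.4.** *The expected number of trees meeting a finite set $A$ is $\asymp\operatorname{Cap}(A)$.*

This extends the bound of Li, Liu and Peres (2026) from boxes to all finite sets.

*Proof.* Let $n(A)$ be the expectation. Translate $A$ into a dyadic cube $Q$. Each tree meeting $A$ corresponds to a walk from $A$ that is never stopped. Such a walk takes a last step from $D(Q)$, so $n(A)\le(w_A,e_{D(Q)})\preccurlyeq\operatorname{Cap}(A)$. Conversely, by Cauchy–Schwarz and Theorem 2.2(a),
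$$|\nu_A|^2\le n(A)\,\mathbf E\sum_T\nu_A(T)^2\preccurlyeq n(A)\,|\nu_A|,$$
where $T$ runs over the trees of $F$. ∎

**Remark 6.5.** We leave two questions open. One is to find the analog of Theorem 1.1 when the edges outside $F$ must come from a prescribed set. The other is to extend the pattern theorem of Hutchcroft and Peres (2019) by requiring some of the trees to meet prescribed sets.
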